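\documentclass[oneside, 12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Ad}{\operatorname{Ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Torsion primes via circle actions]{Torsion primes for spaces of commuting elements via circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex reductive group or a compact Lie group, and let $m\geq 2$. Gritschacher and Hone showed that the identity component of the space of commuting $m$-tuples in $G$ has $p$-torsion in its cohomology exactly when $p$ divides the order of the Weyl group. We give a short proof that treats all groups and all primes at once, with no classification, no induction on the group and no base case. A Weyl group element of order $p$ makes the fundamental class of the square of a maximal torus divisible by $p$ in the quotient by a suitable circle, and a count of Betti numbers turns this into torsion. We also give a uniform proof for compact Lie algebras.
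\end{abstract}

\maketitle

\section{Introduction}

Given a Lie group $G$ and an integer $m\geq 1$, write
\[
C_m(G)=\{(g_1,\dots,g_m)\in G^m\mid g_ig_j=g_jg_i \textnormal{ for all } i,j\},
\]
and let $C_m(G)_1$ be the component of the trivial tuple. This component depends only on the identity component of $G$, and by the Weyl group of $G$ we always mean that of its identity component. Our aim is a short proof of the following theorem of Gritschacher and Hone \cite{GH}.

\begin{theorem}\label{thm:reductive}
Let $G$ be a complex reductive group with Weyl group $W$, let $m\geq 2$, and let $p$ be a prime. Then $H^*(C_m(G)_1,\Z)$ contains an element of order $p$ if and only if $p$ divides $|W|$.
\end{theorem}

By a theorem of Pettet and Souto \cite{PS}, this is equivalent to its compact form, which is the one we prove.

\begin{theorem}\label{thm:compact}
The same statement holds for $C_m(K)_1$, where $K$ is any compact Lie group.
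\end{theorem}

The ``only if'' direction is due to Baird \cite{Baird}. The converse was conjectured by Kishimoto and Takeda \cite{KT}, who established it for $SU(n)$, $G_2$, $F_4$ and $E_6$. The general proof in \cite{GH} passes repeatedly to centralisers by Smith theory, guided by a table of Dynkin diagrams, until it reaches type $A_{p-1}$. It then reduces to $U(p)$, proves that a certain Serre spectral sequence degenerates, and draws the torsion from a known computation of the mod $p$ cohomology of unordered flag manifolds. We need none of these steps.

We also recover the theorem of \cite{GH} on the space $C_m(\fk)\subset\fk^m$ of commuting $m$-tuples in a Lie algebra.

\begin{theorem}\label{thm:algebra}
Let $\fk$ be a compact Lie algebra with Weyl group $W$, let $m\geq 2$, and let $p$ be a prime. Then $H^*_c(C_m(\fk),\Z)$ contains an element of order $p$ if and only if $p$ divides $|W|$.
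\end{theorem}

To prove Theorem \ref{thm:compact} it is enough to consider $X=C_2(K)_1$. Given $w\in W$ of order $p$, we choose a circle $S\subset K$ that contains a representative of $w$ and whose centraliser is a maximal torus. The fixed set $X^S$ of the conjugation action is then the square of that torus, and we combine three facts.

\begin{enumerate}
\item The spaces $X$ and $X^S$ have the same total rational Betti number.
\item For any circle action with this property, if $X$ and $X^S$ have no $p$-torsion, then neither does the pair $(X/S,X^S)$.
\item In the homology of $X/S$, the fundamental class of $X^S$ has infinite order and is divisible by $p$. Hence the pair $(X/S,X^S)$ does have $p$-torsion.
\end{enumerate}

Fact (1) is Baird's. We prove (2) in Section \ref{sec:circle} and (3) in Section \ref{sec:class}.

The idea of playing (1) against an inequality of Smith type comes from \cite{GH}. With rational coefficients, the inequality behind (2) is a classical consequence of the Smith--Gysin sequence \cite[Chapter III, \S10]{Bredon}. We need it modulo $p$ in the presence of stabilisers of order divisible by $p$, so we include a proof. There are two precedents for the viewpoint of (3). Adem, G\'omez and Gritschacher \cite{AGG} compare the second homology of $X$ with that of $X/K$, and indices of reflection subgroups occur as degrees of maps between top cells in \cite{KT}.

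\section*{AI Disclosure}

The arguments and the text of this paper were produced by an AI system.

\section{The space of commuting elements}

This section fixes notation and states the three results that we quote in the proof of Theorems \ref{thm:reductive} and \ref{thm:compact}.

For a space or a pair $Y$ and a field $k$, put $b_j(Y,k)=\dim H_j(Y,k)$ and $b(Y,k)=\sum_j b_j(Y,k)$. We say that $Y$ \emph{has $p$-torsion} if its integral homology has an element of order $p$. For finite complexes, the universal coefficient theorem shows that one may equally use cohomology. It also shows that $b_j(Y,\F_p)\geq b_j(Y,\Q)$, with equality for all $j$ exactly when $Y$ has no $p$-torsion.

\begin{theorem}[Pettet--Souto \cite{PS}]\label{thm:PS}
If $K$ is a maximal compact subgroup of a complex reductive group $G$, then the inclusion $C_m(K)_1\to C_m(G)_1$ is a homotopy equivalence.
\end{theorem}

The groups $K$ and $G$ have the same Weyl group, so Theorem \ref{thm:reductive} follows from Theorem \ref{thm:compact}. From now on $K$ is a compact connected Lie group of rank $r$, with maximal torus $T$ and Weyl group $W=N_K(T)/T$.

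By a \emph{$K$-set} we mean a compact invariant semialgebraic subset of a real representation of $K$. The space $C_m(K)_1$ with the conjugation action is an example. The next result allows us to argue with cells.

\begin{theorem}[Park--Suh \cite{PaS1,PaS2}]\label{thm:cells}
For any compact Lie group $H$, a compact invariant semialgebraic subset of a real representation of $H$ admits the structure of a finite $H$-CW complex.
\end{theorem}

\begin{theorem}[Baird \cite{Baird}]\label{thm:baird}
Let $X$ be a $K$-set in which every orbit meets $M=X^T$, and suppose that $H_*(M,\Z)$ is torsion free.
\begin{enumerate}
\item The map $M/W\to X/K$ is a homeomorphism.
\item We have $b(X,\Q)=b(M,\Q)$, and $X$ has no $p$-torsion if $p\nmid |W|$.
\end{enumerate}
The hypotheses hold for $X=C_m(K)_1$, with $M=T^m$.
\end{theorem}

Part (1) is the conjugacy of maximal tori in stabilisers \cite[Lemma 3.1]{Baird}. Part (2) comes from the isomorphism $H^*(X,k)\cong H^*(K/T\times M,k)^W$, valid when $|W|$ is invertible in $k$; see \cite[Theorem 3.3, Corollary 3.4 and Lemma 4.6]{Baird}. The last sentence is \cite[Lemma 4.2]{Baird}.

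\section{Torsion via circle actions}\label{sec:circle}

Here we prove fact (2) of the introduction. Throughout this section $S$ is a circle group, $X$ is a finite $S$-CW complex, and $F=X^S$ is viewed as a subcomplex of both $X$ and $X/S$.

\begin{proposition}\label{prop:inequality}
Let $k$ be $\Q$ or $\F_p$, and put $q_j=b_j((X/S,F),k)$. Then for every $j\in\Z$,
\begin{equation}\label{eq:inequality}
b_j(X,k)-b_j(F,k)\geq q_{j-1}-q_{j+1}.
\end{equation}
\end{proposition}

\begin{proof}
Filter $X$ by its equivariant skeleta. A $j$-cell $\sigma$ of $X/S$ corresponds to an equivariant cell $D^j\times S/S_\sigma$ of $X$, and the orbit $S/S_\sigma$ is a point or a circle. So the spectral sequence of the filtration has two rows. Row $0$ is the cellular chain complex of $X/S$. Row $1$ is a complex $L$, with one generator $\hat\sigma=[D^j]\times[S/S_\sigma]$ of $L_j$ for each $j$-cell $\sigma$ outside $F$. With coefficients in $k$, we obtain the first of the two exact sequences
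\begin{gather*}
H_{j+1}(X)\to H_{j+1}(X/S)\to H_{j-1}(L)\to H_j(X)\to H_j(X/S),\\
H_{j+1}(F)\to H_{j+1}(X/S)\to H_{j+1}(X/S,F)\to H_j(F)\to H_j(X/S).
\end{gather*}
The second is that of the pair $(X/S,F)$. Let $\alpha_j$ and $\beta_j$ be the ranks of the last maps in the first and second sequence respectively, and let $h=b_{j+1}(X/S,k)$. By exactness,
\begin{align*}
b_j(X,k)&=\alpha_j+\alpha_{j+1}-h+\dim H_{j-1}(L),\\
b_j(F,k)&=\beta_j+\beta_{j+1}-h+q_{j+1}.
\end{align*}
Since $F\to X/S$ factors through $X$, we have $\beta_i\leq\alpha_i$ for all $i$. It therefore suffices to show that $\dim H_i(L)\geq q_i$ for all $i$.

We first compute the differential of $L$ over $\Z$. Write $\partial\sigma=\sum_\tau c_{\sigma\tau}\tau$ for the differential of the cellular complex $Q$ of $(X/S,F)$, and let $a_\sigma=|S_\sigma|$ for $\sigma$ outside $F$. Taking the cross product with $[S]$ and applying the action $X\times S\to X$ gives a chain map from row $0$ to row $1$. This map kills the cells of $F$ and sends any other cell $\sigma$ to $a_\sigma\hat\sigma$. Hence
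\[
\partial\hat\sigma=\sum_\tau c_{\sigma\tau}\,\frac{a_\tau}{a_\sigma}\,\hat\tau .
\]
Moreover, if $c_{\sigma\tau}\neq0$, then the attaching map of $\sigma$ meets $\tau$. In that case $S_\sigma\subset S_\tau$, so $a_\sigma$ divides $a_\tau$.

Over $\Q$, the map $\sigma\mapsto a_\sigma\hat\sigma$ is an isomorphism $Q\cong L$. Over $\F_p$, write $a_\sigma=p^{e_\sigma}u_\sigma$ with $p\nmid u_\sigma$. In the basis $u_\sigma\hat\sigma$, the differential of $L$ has entries $c_{\sigma\tau}p^{e_\tau-e_\sigma}$. Group the cells according to the value of $e_\sigma$. Then each differential of $Q$ is a block triangular matrix, and modulo $p$ the corresponding differential of $L$ is its block diagonal part, whose rank is no larger. As $Q$ and $L$ have the same dimension in each degree, $\dim H_i(L)\geq q_i$.
\end{proof}

\begin{corollary}\label{cor:notorsion}
Suppose that $b(X,\Q)=b(F,\Q)$ and that neither $X$ nor $F$ has $p$-torsion. Then $(X/S,F)$ has no $p$-torsion.
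\end{corollary}

\begin{proof}
For both $k=\Q$ and $k=\F_p$, each side of \eqref{eq:inequality} sums to zero over $j\in\Z$. So \eqref{eq:inequality} is an equality for every $j$. Its left side is the same for the two fields, and $q_j=0$ for $j<0$. By induction on $j$, each $q_j$ is the same for the two fields.
\end{proof}

\section{The fundamental class}\label{sec:class}

In this section we prove fact (3) and deduce Theorem \ref{thm:compact}. Fix a prime $p$ dividing $|W|$ and an element $w\in W$ of order $p$. We begin by choosing the circle.

\begin{lemma}\label{lem:circle}
There are a representative $n\in N_K(T)$ of $w$ of finite order and a circle subgroup $S\subset K$ containing $n$, such that $Z_K(S)$ is a maximal torus $T'$.
\end{lemma}

\begin{proof}
Take any representative $n_0$. The closure of $\langle n_0\rangle$ is a compact abelian Lie group, so its elements of finite order are dense. Since the coset $n_0T$ is open in $N_K(T)$, it contains such an element $n$.

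Let $T'$ be a maximal torus containing $n$, with Lie algebra $\ft'$ and integral lattice $\Lambda=\ker(\exp\colon\ft'\to T')$. The logarithms of $n$ in $\ft'$ form a coset of $\Lambda$ in $\Q\Lambda$. Finitely many hyperplanes cannot cover this coset, so $n=\exp\xi$ for some $\xi\in\Q\Lambda$ on which no root vanishes. Then $S=\exp(\R\xi)$ is a circle containing $n$. Its centraliser is connected, as is that of any torus, and has Lie algebra $\ft'$.
\end{proof}

Now let $X=C_2(K)_1$, and put
\[
M=X^T=T\times T,\qquad F=X^S=T'\times T'.
\]
These are closed connected orientable manifolds of dimension $2r$. The group $W$ acts faithfully on $M$, and it preserves the orientation because $(\det v)^2=1$ for every $v\in W$.

\begin{proposition}\label{prop:class}
The group $H_{2r}((X/S,F),\Z)$ contains an element of order $p$.
\end{proposition}

\begin{proof}
Let $\pi\colon M\to X/S$ be the restriction of the orbit map, and set
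\[
\gamma=\pi_*[M]\in H_{2r}(X/S,\Z).
\]
We make three observations about this class.

\emph{It generates the image of $H_{2r}(F,\Z)$.} Some $g\in K$ conjugates $T$ to $T'$, and hence $M$ onto $F$. A path from $1$ to $g$ in $K$ gives a homotopy from the inclusion $M\subset X$ to the composite $M\cong F\subset X$.

\emph{It has infinite order.} By Theorem \ref{thm:baird}(1), the composite of $\pi$ with $X/S\to X/K$ is the quotient map $M\to M/W$. By transfer, $H_{2r}(M/W,\Q)$ is the space of $W$-coinvariants of $H_{2r}(M,\Q)$. Since $W$ preserves the orientation, $[M]$ has nonzero image there.

\emph{It is divisible by $p$.} Choose a $w$-invariant triangulation of $M$ and subdivide it barycentrically. Then $w$ respects the natural ordering of the vertices of each simplex, so we may regard the simplices as singular simplices permuted by $w$. A simplex mapped to itself is fixed pointwise, and $M^w$ is nowhere dense. So $\langle w\rangle$ permutes the top simplices freely. As $w$ preserves the orientation, the fundamental cycle has the form
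\[
c+wc+\dots+w^{p-1}c
\]
for some chain $c$. Now $\pi\circ w=\pi$, because $w$ acts on $M$ through $n\in S$. Thus $\gamma$ is represented by $p\,\pi_*c$. Singular chain groups are torsion free, so $\pi_*c$ is itself a cycle, and its class $\delta$ satisfies $p\delta=\gamma$.

By the first observation, $H_{2r}(X/S,\Z)/\Z\gamma$ embeds in $H_{2r}((X/S,F),\Z)$. The class $\delta$ is killed by $p$ in this quotient. It is nonzero there, since $\delta=\ell\gamma$ would give $(1-p\ell)\gamma=0$, although $\gamma$ has infinite order.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:reductive} and \ref{thm:compact}]
By Theorem \ref{thm:PS} we need only consider a compact connected group $K$. If $p\nmid|W|$, then $C_m(K)_1$ has no $p$-torsion, by Theorem \ref{thm:baird}(2).

Let $p$ divide $|W|$, and take $X$, $S$ and $F$ as above. By Theorem \ref{thm:cells}, $X$ is a finite $S$-CW complex. The torus $F\cong M$ has no torsion, and $b(X,\Q)=b(F,\Q)$ by Theorem \ref{thm:baird}(2). If $X$ had no $p$-torsion, Corollary \ref{cor:notorsion} would contradict Proposition \ref{prop:class}. So $X=C_2(K)_1$ has $p$-torsion.

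For $m>2$, appending identity elements and projecting to the first two entries exhibit $X$ as a retract of $C_m(K)_1$. Hence this space has $p$-torsion too.
\end{proof}

\begin{remark}
The hypothesis $m\geq2$ enters through the orientation. For $m=1$ a reflection reverses the orientation of $M=T$, and the argument breaks down. It must do so, since $C_1(SU(n))=SU(n)$ has torsion free cohomology.
\end{remark}

\section{The Lie algebra case}

We finish by proving Theorem \ref{thm:algebra}; nothing in this section is needed for the results above. Choose a compact connected group $K$ with Lie algebra $\fk$, let $\ft$ be the Lie algebra of $T$, and fix an invariant inner product on $\fk$. Let $X=C_m(\fk)^+$ be the one-point compactification, whose reduced cohomology is $H^*_c(C_m(\fk))$.

Stereographic projection realises $X$ as a $K$-set in $\fk^m\oplus\R$. Every commuting tuple lies in the Lie algebra of a maximal torus, so Theorem \ref{thm:baird} applies, with $M$ the sphere $(\ft^m)^+$. Thus $b(X,\Q)=2$, and $X$ has no $p$-torsion when $p\nmid|W|$.

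Suppose that $p$ divides $|W|$. For $m=2$, the argument of Section \ref{sec:class} applies unchanged, with $M=(\ft\oplus\ft)^+$ and $F=(\ft'\oplus\ft')^+$. For $m\geq 3$ we no longer have the retraction, and we turn instead to Floyd's inequality \cite[Theorem 4.4]{Floyd}, which is also used in \cite{GH}. It states that
\[
b(X^P,\F_p)\leq b(X,\F_p)
\]
for a finite $p$-group $P$ and a finite $P$-CW complex $X$.

Write an $m$-tuple $(X_1,\dots,X_m)$ as $(x,z)$, where
\[
x=(X_1,\dots,X_{m-2}),\qquad z=X_{m-1}+iX_m\in\fk\otimes\C.
\]
Multiplying $z$ by a unit complex number does not change the real span of the tuple. This extends the action on $X$ to $K\times U(1)$. In view of Floyd's inequality, the following proposition gives $b(X,\F_p)>2=b(X,\Q)$, which completes the proof of Theorem \ref{thm:algebra}.

\begin{proposition}
If $m\geq3$ and $p$ divides $|W|$, then $b(X^P,\F_p)\geq3$ for some finite $p$-subgroup $P\subset K\times U(1)$.
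\end{proposition}

\begin{proof}
Among the elements of order $p$ in $W$, choose $w$ so that $\fa=\ft^w$ has the largest possible dimension. Let $\zeta\neq1$ be an eigenvalue of $w$ on $\ft\otimes\C$. A suitable power of the representative in Lemma \ref{lem:circle} is a representative $n$ of $w$ of $p$-power order, and it centralises the torus $A=\exp\fa$. The elements of $p$-power order are dense in $A$, so some finite $p$-subgroup $B\subset A$ has the same fixed vectors in $\fk$ as $A$. Let $P$ be generated by $B\times1$ and $(n,\zeta^{-1})$.

The fixed set $C_m(\fk)^P$ consists of the commuting tuples $(x,z)$ that centralise $\fa$ and satisfy
\[
\Ad(n)x=x,\qquad \Ad(n)z=\zeta z.
\]
It splits as $\fa^{m-2}\times Y$, where $Y$ is the closed cone of those tuples for which the entries of $x$ are orthogonal to $\fa$.

We claim that every $(x,z)\in Y$ with $z\neq0$ has $x=0$. Let $\fb$ be the span of $\fa$ and the entries of $x$. Then $\fb$ and the real and imaginary parts of $z$ lie in the Lie algebra of one maximal torus. The element $n$ fixes $\fb$ pointwise and sends $z$ to $\zeta z$. Apply Theorem \ref{thm:baird}(1) to the tuple formed by a basis of $\fb$ and the two parts of $z$. It shows that an element $v$ of the Weyl group of that torus also fixes $\fb$ pointwise and sends $z$ to $\zeta z$. The order of $v$ is then divisible by $p$, so a power of $v$ has order $p$ and fixes $\fb$. The choice of $w$ forces $\fb=\fa$, and hence $x=0$.

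The set of unit vectors in $Y$ is therefore a disjoint union $U\sqcup V$ of compact sets, with $z=0$ on $U$ and $x=0$ on $V$. Since $n$ centralises $A$, the two lie in a common maximal torus. Its Lie algebra has dimension $r>\dim\fa$, so it contains a unit vector orthogonal to $\fa$. As $m\geq 3$, this gives a point of $U$. A $\zeta$-eigenvector of $w$ in $\ft\otimes\C$ gives a point of $V$. Moreover $U(1)$ acts freely on $V$, so $\chi(V)=0$ and $b(V,\F_p)\geq2$.

Finally, $X^P=(\fa^{m-2}\times Y)^+$ is an iterated suspension of $U\sqcup V$, and so
\[
b(X^P,\F_p)=b(U,\F_p)+b(V,\F_p)\geq3.\qedhere
\]
\end{proof}

\begin{thebibliography}{AGG22}

\bibitem[AGG22]{AGG}
A.~Adem, J.~M.~G\'omez and S.~Gritschacher, \emph{On the second homotopy group of spaces of commuting elements in Lie groups}, Int. Math. Res. Not. (2022), arXiv:2009.09045.

\bibitem[Bai07]{Baird}
T.~J.~Baird, \emph{Cohomology of the space of commuting $n$-tuples in a compact Lie group}, Algebr. Geom. Topol. \textbf{7} (2007), 737--754. Numbering as in arXiv:math/0610761.

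\bibitem[Bre72]{Bredon}
G.~E.~Bredon, \emph{Introduction to compact transformation groups}, Pure and Applied Mathematics, vol.~46, Academic Press, 1972.

\bibitem[Flo52]{Floyd}
E.~E.~Floyd, \emph{On periodic maps and the Euler characteristics of associated spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 138--147.

\bibitem[GH26]{GH}
S.~Gritschacher and C.~Hone, \emph{Torsion primes for spaces of commuting elements in Lie groups}, arXiv:2608.21191.

\bibitem[KT21]{KT}
D.~Kishimoto and M.~Takeda, \emph{Torsion in the space of commuting elements in a Lie group}, arXiv:2103.11662.

\bibitem[PS98]{PaS1}
D.~H.~Park and D.~Y.~Suh, \emph{Semialgebraic $G$ CW complex structure of semialgebraic $G$ spaces}, J. Korean Math. Soc. \textbf{35} (1998), 371--386.

\bibitem[PS02]{PaS2}
D.~H.~Park and D.~Y.~Suh, \emph{Linear embeddings of semialgebraic $G$-spaces}, Math. Z. \textbf{242} (2002), 725--742.

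\bibitem[PeS13]{PS}
A.~Pettet and J.~Souto, \emph{Commuting tuples in reductive groups and their maximal compact subgroups}, Geom. Topol. \textbf{17} (2013), 2513--2593.

\end{thebibliography}

\end{document}
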